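\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\hO}{\widehat{O}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\rnd}[1]{\langle #1\rangle}

\begin{document}

\title{Faster Min-Plus Product for Bounded-Variation\\ and Small Monotone Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chi, Duan, Xie and Zhang [2022] compute the min-plus product of $n\times n$ integer matrices $A,B$ in time $\tilde O(n^{(3+\omega)/2})$ when the rows or columns of $B$ are monotone with entries $O(n)$. Their algorithm has since been extended to other entry bounds [D\"urr 2023] and derandomized [Jin, Park, Saha and Xu 2026]. We strengthen these results in two directions, with deterministic algorithms.
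\begin{itemize}
\item Monotonicity is unnecessary. Time $n^{(3+\omega)/2+o(1)}$ suffices whenever the absolute differences between adjacent entries, along the rows or along the columns of $B$, are $O(1)$ \emph{on average}.
\item For monotone $B$ with entries at most $n^\mu$, we lower the exponent for every $0<\mu<3/4$. With the current matrix multiplication bounds, it drops from $\min\{2+\mu,\ 17/8+\mu/2\}$ to $\max\{2+\mu/2,\ 19/10+4\mu/5\}$. For example, at $\mu=1/4$ it drops from $2.25$ to $2.125$.
\end{itemize}
We also compute the min-plus convolution of an arbitrary sequence with a sequence of total variation $O(n)$ in time $n^{1.5+o(1)}$. For monotone matrices with entries as large as $\Theta(n)$, we do not lower the exponent $(3+\omega)/2$.
\end{abstract}

\section{Introduction}

Given $n\times n$ integer matrices $A$ and $B$, the min-plus product problem asks for the matrix $C=A\star B$ with entries $C_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. Alman and Vassilevska Williams~\cite{AV26} recently presented the first truly subcubic algorithm for polynomially bounded entries, with running time $O(n^{2.9995})$. Much smaller exponents are known for structured inputs. If all entries are at most $W$ in absolute value, then $\hO(Wn^\omega)$ time is enough~\cite{AGM97}. Here $\hO$ hides factors $n^{o(1)}$, and $\omega\le 9/4$ is the matrix multiplication exponent~\cite{Ope26}.

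Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV19} gave a subcubic algorithm for \emph{bounded-difference} matrices, whose adjacent entries differ by $O(1)$, and applied it to RNA folding and language edit distance. Their bound was improved in~\cite{CDX22}, and a more general class was studied in~\cite{VX20,GPVX21}.

\begin{definition}
A matrix is \textbf{row-monotone} with bound $M$ if its entries lie in $\{0,\dots,M\}$ and every row is non-decreasing. It is \textbf{column-monotone} if its transpose is row-monotone.
\end{definition}

The main theorem of Chi, Duan, Xie and Zhang~\cite{CDXZ22} computes $A\star B$ in expected time $\tilde O(n^{(3+\omega)/2})$ for arbitrary $A$ and row-monotone $B$ with bound $O(n)$. They also treat column-monotone $B$. Later work~\cite{Dur23,SY24} extended their algorithm to rectangular matrices and to any bound $M=n^\mu$, and Jin, Park, Saha and Xu~\cite{JPSX26} made all these variants deterministic. Together with the elementary $\tilde O(n^2M)$ method that processes runs of equal entries, this gives for square matrices the running time
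\begin{equation}\label{eq:old}
\hO\big(\min\{n^{2+\mu},\ n^{(2+\mu+\omega)/2}\}\big),
\end{equation}
which is the best previous bound we know of.

In both bounded-difference and monotone matrices, the changes between adjacent entries have a small sum. We keep only this property.

\begin{definition}
The \textbf{row variation} of a matrix $B$, and its truncation at $P\ge1$, are
$$V(B)=\sum_{k,j}|B_{k,j+1}-B_{k,j}|,\qquad V_P(B)=\sum_{k,j}\min\{|B_{k,j+1}-B_{k,j}|,\,P\}.$$
The \textbf{column variation} is $V(B^T)$. An $n\times n$ matrix has \textbf{bounded variation} if its row variation or its column variation is $O(n^2)$. A sequence is treated as a matrix with one row.
\end{definition}

Row variation $O(n^2)$ is preserved by entrywise sums, differences, minima and maxima. So the class contains, for example, the difference of two row-monotone matrices with bound $O(n)$, and any such matrix perturbed by noise of average magnitude $O(1)$.

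The corresponding problem on sequences of length $n$ is the min-plus convolution $C=A\diamond B$, where $C_t=\min_{i+j=t}\{A_i+B_j\}$. For monotone sequences with entries $O(n)$, Chan and Lewenstein~\cite{CL15} obtained time $O(n^{1.859})$, and \cite{CDXZ22} obtained $\tilde O(n^{1.5})$. It is enough that one sequence is monotone~\cite{BDP24}, and the same exponent can be reached deterministically~\cite{JPSX26}. For other recent relaxations of structural assumptions in min-plus problems, see~\cite{HMS26,Che26}.

\subsection{Our results}

Throughout, input entries are integers of absolute value $n^{O(1)}$. Our main result removes monotonicity from the theorem of~\cite{CDXZ22}.

\begin{theorem}\label{thm:bv}
If $A$ is an arbitrary $n\times n$ matrix and $B$ is an $n\times n$ matrix of bounded variation, then $A\star B$ can be computed deterministically in time $\hO(n^{(3+\omega)/2})\le\hO(n^{2.625})$. More generally, for any $B$ and any $1\le P\le n$, it can be computed in time
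$$\hO\Big(Pn^\omega+\frac nP\cdot\min\{V_P(B),V_P(B^T)\}\Big).$$
\end{theorem}

The theorem contains both the row-monotone and the column-monotone theorems of~\cite{CDXZ22}, up to the factor $n^{o(1)}$. Because only the truncated variation matters, the first bound still holds after $O(n^{(1+\omega)/2})$ entries of $B$ are changed arbitrarily. The order in which the variation is small need not be given either.

\begin{corollary}\label{cor:mst}
Suppose the columns of $B$, or its rows, viewed as points under the $\ell_1$ distance, have a spanning tree of length $O(n^2)$. Then $A\star B$ can be computed deterministically in time $\hO(n^{(3+\omega)/2})$.
\end{corollary}

Our second result is a polynomial improvement of~\eqref{eq:old} on monotone matrices themselves. Let $\omega(\beta)$ be the exponent of multiplying an $n\times n^\beta$ matrix by an $n^\beta\times n$ matrix.

\begin{theorem}\label{thm:small}
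Let $A$ be an arbitrary $n\times n$ matrix, and let $B$ be an $n\times n$ row-monotone or column-monotone matrix with bound $n^\mu$, where $0<\mu\le 1$. For every $0\le a\le 1-\mu$, the product $A\star B$ can be computed deterministically in time
$$\hO\big(n^{a+\omega(\mu+a)}+n^{2+\mu-a}\big).$$
In particular, the time is $\hO(n^{2+\mu/2})$ for $\mu\le 1/3$, and $\hO(n^{19/10+4\mu/5})$ for $1/3\le\mu\le3/4$.
\end{theorem}

The numerical bounds use $\omega\le9/4$~\cite{Ope26} and $\omega(1/2)=2$~\cite{Uzn26}. The table evaluates~\eqref{eq:old} with the same bound on $\omega$.
\begin{center}
\begin{tabular}{l|ccccc}
$\mu$ & $1/8$ & $1/4$ & $1/3$ & $1/2$ & $2/3$\\\hline
previous exponent & $2.125$ & $2.250$ & $2.292$ & $2.375$ & $2.459$\\
Theorem~\ref{thm:small} & $2.063$ & $2.125$ & $2.167$ & $2.300$ & $2.434$
\end{tabular}
\end{center}
For monotone matrices with $\mu\ge3/4$, including $\mu=1$, we obtain no speedup. In that range our improvement is the weaker hypothesis of Theorem~\ref{thm:bv}.

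The proof of Theorem~\ref{thm:bv} also carries over to sequences.

\begin{theorem}\label{thm:conv}
For sequences $A,B$ of length $n$, the convolution $A\diamond B$ can be computed deterministically in time $\hO(n+n\sqrt{V(B)})$. This is $\hO(n^{1.5})$ when $V(B)=O(n)$.
\end{theorem}

\subsection{Technical overview}

\noindent\textbf{The known framework.} By scaling, it suffices to take a matrix $D\le A\star B$ and find the pairs $(i,j)$ for which some \emph{slack} $A_{i,k}+B_{k,j}-D_{i,j}$ is zero. The algorithm of~\cite{CDXZ22}, building on~\cite{CDX22}, counts the slacks divisible by a modulus $Q\approx P$ with a product of polynomial matrices. It then subtracts the \emph{erroneous} ones, which are nonzero multiples of $Q$. It finds these from coarse to fine, by refining segments $(i,k,J)$ in which $J$ is an interval where row $k$ of $B$ and row $i$ of $D$ are both nearly constant. We use this framework in the form given in~\cite{JPSX26}, including their deterministic choice of $Q$.\\

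\noindent\textbf{The obstacle.} Those algorithms have few segments because the rows of the \emph{output} are monotone too. Bounded variation does not pass to the output. Let $B$ be $0$ on the diagonal and $n$ elsewhere. Then $V(B)=O(n^2)$, but $A\star B=A$ for every $A$ with entries in $[0,n]$, so the output can have variation $\Theta(n^3)$. Making this $B$ monotone by adding offsets to its columns requires entries of size $\Omega(n^2)$.

One could instead add $\delta j$ to column $j$, take prefix maxima, and treat the entries that change by brute force. This route costs about $\sqrt\delta\, n^{(3+\omega)/2}+n^3/\delta$, which balances only at $n^{(6+\omega)/3}$, or $n^{2.75}$ for $\omega=9/4$.\\

\noindent\textbf{Improvement by profiles.} Our new step makes the output smooth one part at a time. Suppose $(i,k,j)$ has slack zero, and row $k$ of $B$ varies by at most $r$ on an interval $J\ni j$. No slack is negative, so $D_{i,j}$ is within $r$ of the \emph{maximum} of row $i$ of $D$ on $J$.

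For each entry of $B$, we record how much its row varies around it at about $\sqrt{\log n}$ length scales, and call this its \emph{profile}. There are only $n^{o(1)}$ profiles. For a fixed profile, we discard the entries of $D$ that are too far from the local maximum at some scale. The remaining entries are as smooth as the profile, at all scales at once. A segment on which $B$ varies by $r$ has to be refined with ``probability'' about $r/P$, and we charge this to the variation of $B$ inside it. The total is $\hO(nV_P(B)/P)$.\\

\noindent\textbf{Small entries.} The bound $n^{(2+\mu+\omega)/2}$ pays for square matrix products even when each row of $B$ increases only $M\ll n$ times. We select about $MP$ columns so that at most $n/P$ increases fall between consecutive selected columns, and compute the product only on those columns. This bucketing is in the spirit of Matou\v{s}ek's dominance algorithm~\cite{Mat91}. A row of $C$ changes in at most $M$ of the gaps, so all gaps can be filled in time $O(n^2+n^2M/P)$.

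\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notations.} We use a word RAM with $O(\log n)$-bit words, assume $n$ is large, and write $[m]=\{1,\dots,m\}$. Logarithms are in base $2$. For a sequence $X$ and an interval $J$, let $\osc(X,J)=\max_JX-\min_JX$. We write $X_k$ for row $k$ of a matrix $X$. A \emph{witness} for $(i,j)$ is an index $k$ attaining the minimum in $(A\star B)_{i,j}$.\\

\noindent\textbf{Blocks and profiles.} Put $L=\lceil\sqrt{\log n}\rceil$ and $R=2^L$, so that $R=n^{o(1)}$ and $R^L\ge n$. For $0\le l\le L$, the \emph{level-$l$ blocks} of $[m]$, where $m\le n$, are the nonempty sets $\{uR^l+1,\dots,(u+1)R^l\}\cap[m]$ with $u\ge0$. The level-$l$ block containing $j$ is $J_l(j)$. Level $0$ consists of singletons, level $L$ has one block, and each block contains at most $R$ blocks of the level below.

We assume that the parameter $P\le n$ is a power of two; rounding it down costs a constant factor. For an integer $x\ge0$ or $x=\infty$, let $\rnd x$ be the least element of $\Lambda=\{0,1,2,4,\dots,P,\infty\}$ that is at least $x$. For every integer sequence $X$ and interval $J$,
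\begin{equation}\label{eq:charge}
\min\{\rnd{\osc(X,J)},P\}\le 2\min\{\osc(X,J),P\}\le 2\sum_{j,j+1\in J}\min\{|X_{j+1}-X_j|,P\}.
\end{equation}
A \emph{profile} is a sequence $r=(r_0,\dots,r_L)$ in $\Lambda$ with $0=r_0\le r_1\le\dots\le r_L$. Its \emph{base level} is $z=\max\{l:r_l=0\}$. There are at most $(\log n+3)^L=n^{o(1)}$ profiles.\\

\noindent\textbf{Matrix multiplication.} All exponents are in characteristic zero. A bound $\hO(n^\tau)$ involving them is read, as usual, as $O(n^{\tau+\varepsilon})$ for every fixed $\varepsilon>0$. The function $\omega(\beta)$ is convex, and it is also the exponent of multiplying an $n\times n$ matrix by an $n\times n^\beta$ matrix. For $1\le m\le n$, put $\MM(m)=n^{\omega(\log_nm)}\ge n^2$. From $\omega(1)\le9/4$~\cite{Ope26}, $\omega(1/2)=2$~\cite{Uzn26} and convexity,
\begin{equation}\label{eq:rect}
\omega(\beta)=2\quad(0\le\beta\le1/2),\qquad \omega(\beta)\le 7/4+\beta/2\quad(1/2\le\beta\le1).
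\end{equation}
We use these values only to evaluate exponents numerically.\\

\noindent\textbf{Polynomial matrices.} Following~\cite{AGM97}, we encode a weight $w$ as a monomial $x^w$. We work in $\mathbb Z[x]/(x^Q-1)$, so exponents are taken modulo $Q$. With the fast Fourier transform, a ring operation takes time $\tilde O(Q)$. A product of either shape above with short side $m$, whose inputs are monomials or zero, therefore takes time $\hO(Q\cdot\MM(m))$.\\

\noindent\textbf{Distribution of primes.} There are $\Omega(R/\log R)$ primes in $[R,2R]$. A nonzero integer of absolute value $n^{O(1)}$ has $O(\log n)$ prime divisors.\\

\noindent\textbf{Assumptions and reductions.} For products, the polynomial bound on $A$ loses no generality. We may subtract from each row its minimum, to be added back at the end, and cap its entries at $\max B-\min B+1$.

In the \emph{tightness test} we are given $A,B$ and an integer matrix $D\le A\star B$ (entrywise), and must report exactly the positions where equality holds. The test for convolution is defined in the same way. The following halving reduction is standard; see~\cite{JPSX26}.

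\begin{lemma}\label{lem:scale}
A min-plus product or convolution reduces to $O(\log n)$ tightness tests of the same dimensions, without increasing the truncated row or column variation of $B$.
\end{lemma}
\begin{proof}
Add constants to make $A$ and $B$ nonnegative. Let $C^{(h)}$ be the product or convolution of $\floor{A/2^h}$ and $\floor{B/2^h}$. Then $C^{(h)}=0$ for some $h=O(\log n)$, and
$$2C^{(h+1)}\le C^{(h)}\le 2C^{(h+1)}+2.$$
To obtain $C^{(h)}$, start with $D=2C^{(h+1)}$ and do the following twice: run the test, and add $1$ at every unreported position. This keeps $D\le C^{(h)}$ and ends with equality. The claim about variation holds because $|\floor{x/2^h}-\floor{y/2^h}|\le|x-y|$ for integers $x,y$.
\end{proof}

\section{Bounded-variation min-plus product}\label{sec:product}

This section proves the row case of Theorem~\ref{thm:bv}, in a rectangular form that Section~\ref{sec:small} also needs. The column case is in Appendix~\ref{sec:column}.

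\begin{theorem}\label{thm:row}
Let $A$ be $n\times n$ and let $B$ be $n\times m$, with $m\le n$. For any $1\le P\le n$, the product $A\star B$ can be computed deterministically in time $\hO(P\cdot\MM(m)+nV_P(B)/P)$.
\end{theorem}

\subsection{Basic Algorithm}\label{sec:basic}

We first state the procedure of~\cite{CDXZ22,JPSX26} abstractly, allowing an arbitrary tolerance on each level.

\begin{definition}\label{def:forest}
Fix a profile $r$ with base level $z$. A \textbf{segment forest} is a set of objects called segments, placed on levels $z,\dots,L$. Each segment below level $L$ has a parent on the next level up. Segments on level $L$ are \emph{roots}, and only segments on level $z$ are called \emph{leaves}. Each segment $\sigma$ has an integer \emph{slack} $s(\sigma)$ of absolute value $n^{O(1)}$, and each leaf belongs to one \emph{target}. The forest has \emph{weight} $H$ and \emph{cost} $T\ge P$ if the following hold.
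\begin{enumerate}[label=(F\arabic*)]
\item If $\tau$ is a leaf below a level-$l$ segment $\sigma$, then $|s(\sigma)-s(\tau)|\le 2r_l$.
\item Level $l$ has at most $H/(1+\min\{r_l,P\})$ segments.
\item The roots can be listed in time $T$. The slack and the children of a given segment, and the target of a given leaf, can be found in time $n^{o(1)}$.
\item For any modulus $Q\le2RP$, the following can be computed in time $T$: for every level and residue $c$, the number of segments on that level with slack $\equiv c\pmod Q$; and for every target, the number of its leaves with slack divisible by $Q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:forest}
In a segment forest of weight $H$ and cost $T$, the targets that have a leaf of slack zero can be found deterministically in time $\hO(T+H/P)$.
\end{lemma}

The algorithm never builds the whole forest. It has three phases.\\

\noindent\textbf{Choosing the modulus.} Consider the multiset
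$$\mathcal X=\{\,s(\sigma)+e:\ \sigma\text{ is on a level $l$ with }r_l<\infty,\ e\in\mathbb Z,\ |e|\le2r_l\,\}.$$
Let $f(Q)$ be the number of its elements divisible by $Q$, zeros included. Start with $Q=1$. While $Q<P$, find a prime $q\in[R,2R]$ minimizing $f(Qq)$ and replace $Q$ by $Qq$; the same prime may be used again. At the end, $P\le Q\le2RP$. Building a modulus from small primes goes back to~\cite{CL15,FKP24}. The observation that the zeros can be left in the count is from~\cite{JPSX26}.\\

\noindent\textbf{Listing erroneous leaves.} A leaf is \emph{erroneous} if its slack is a nonzero multiple of $Q$. A level-$l$ segment is \emph{active} if $r_l=\infty$, or if some nonzero multiple of $Q$ is within distance $2r_l$ of its slack. Search down from the roots, visiting the children of active segments only, and record the active leaves reached.\\

\noindent\textbf{Subtracting erroneous terms.} For each target, take from (F4) the number of its leaves with slack divisible by $Q$, and subtract the number of its recorded leaves. Output the target if the difference is positive.

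\subsubsection{Proof of correctness}

Since $r_z=0$, a leaf is active exactly when it is erroneous. If $\tau$ is erroneous, then by (F1) the nonzero multiple $s(\tau)$ of $Q$ makes every ancestor of $\tau$ active. So the search records each erroneous leaf once, and no other leaf. The final difference is therefore the number of leaves of the target with slack zero.

\subsubsection{Running time analysis}

By (F2), $|\mathcal X|\le4(L+1)H$. Let $g(Q)$ be the number of \emph{nonzero} elements of $\mathcal X$ divisible by $Q$. The difference $f-g$ does not depend on the modulus, so the chosen prime also minimizes $g(Qq)$. An element $y$ counted by $g(Q)$ is counted by $g(Qq)$ only if $q$ divides $y/Q$, which holds for $O(\log n)$ primes. Averaging over the primes in $[R,2R]$, the chosen prime satisfies
$$g(Qq)\le \frac{O(\log^2n)}{q}\,g(Q).$$
There are at most $L$ rounds, because $R^L\ge P$. Hence the final modulus has
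$$g(Q)\le |\mathcal X|\cdot (O(\log^2n))^L/Q=\hO(H/P).$$

To evaluate $f(Q')$, we multiply the count for level $l$ and residue $c$ from (F4) by the number of $e\in[-2r_l,2r_l]$ with $e\equiv-c\pmod{Q'}$. We then sum over all residues and all levels with $r_l<\infty$. This takes time $\hO(T)$, and there are $O(LR)$ evaluations.

On a level with $r_l<\infty$, each active segment contributes at least one element counted by $g(Q)$. A level with $r_l=\infty$ has at most $H/P$ segments by (F2). So there are $\hO(H/P)$ active segments, and by (F3) the search takes time $\hO(T+H/P)$. The subtraction fits in the same bound. This proves Lemma~\ref{lem:forest}.

\subsection{Main Algorithm}\label{sec:main}

By Lemma~\ref{lem:scale}, it suffices to solve the tightness test for $A$, $B$ and $D\le A\star B$.\\

\noindent\textbf{Splitting by profile.} The profile of a position $(k,j)$ of $B$ is given by
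$$r_l=\rnd{\osc(B_k,J_l(j))}\qquad(0\le l\le L).$$
This is a profile because the blocks $J_l(j)$ are nested and $J_0(j)=\{j\}$. For each profile $r$ that occurs, define
$$E_r=\{(k,j):(k,j)\text{ has profile }r\},\qquad
F_r=\Big\{(i,j): D_{i,j}\ge\max_{J_l(j)}D_i-r_l\text{ for all }l\Big\}.$$
The sets $E_r$ partition the positions of $B$, while the sets $F_r$ may overlap. The next two steps are run for each such $r$, and $z$ denotes its base level.\\

\noindent\textbf{Defining segments.} For $z\le l\le L$, a level-$l$ segment is a triple $(i,k,J)$, where $J$ is a level-$l$ block containing some $j$ with $(k,j)\in E_r$ and some $j'$ with $(i,j')\in F_r$. Its slack is
$$s(i,k,J)=A_{i,k}+\max_JB_k-\max_JD_i.$$
For $l<L$, its parent is $(i,k,J^+)$, where $J^+$ is the level-$(l+1)$ block containing $J$. This is again a segment. The target of a leaf $(i,k,J)$ is $(i,J)$.\\

\noindent\textbf{Reporting.} Run the algorithm of Lemma~\ref{lem:forest} on this forest. For each target $(i,J)$ that it outputs, report all $(i,j)\in F_r$ with $j\in J$.

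\subsubsection{Proof of correctness}

The first lemma takes the place of the monotonicity of the output.

\begin{lemma}\label{lem:key}
If $A_{i,k}+B_{k,j}=D_{i,j}$ and $(k,j)\in E_r$, then $(i,j)\in F_r$.
\end{lemma}
\begin{proof}
For every $l$ and every $j'\in J_l(j)$, the promise $D\le A\star B$ gives
\[D_{i,j'}\le A_{i,k}+B_{k,j'}\le A_{i,k}+B_{k,j}+r_l=D_{i,j}+r_l.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:f1}
The forest satisfies (F1).
\end{lemma}
\begin{proof}
Let $(i,k,J')$ be a leaf below the level-$l$ segment $(i,k,J)$. Since $J$ contains some $j$ with $(k,j)\in E_r$, we have $\osc(B_k,J)\le r_l$. Thus $0\le\max_JB_k-\max_{J'}B_k\le r_l$. Since $J'$ contains some $j'$ with $(i,j')\in F_r$, and $J=J_l(j')$, we have
$$\max_JD_i\ge\max_{J'}D_i\ge D_{i,j'}\ge\max_JD_i-r_l.$$
So the two slacks differ by at most $r_l$.
\end{proof}

\begin{lemma}
A position $(i,j)$ is reported for some profile if and only if $D_{i,j}=(A\star B)_{i,j}$.
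\end{lemma}
\begin{proof}
Let $(i,k,J)$ be a leaf for profile $r$, and let $j\in J$ satisfy $(i,j)\in F_r$. As $r_z=0$, the row $B_k$ is constant on $J$, and $D_{i,j}=\max_JD_i$. Hence
\begin{equation}\label{eq:leaf}
s(i,k,J)=A_{i,k}+B_{k,j}-D_{i,j}.
\end{equation}
If $(i,j)$ is reported, then~\eqref{eq:leaf} is zero for some $k$. Together with the promise, this gives $D_{i,j}=(A\star B)_{i,j}$.

Conversely, suppose $A_{i,k}+B_{k,j}=D_{i,j}$, and let $r$ be the profile of $(k,j)$. By Lemma~\ref{lem:key}, $(i,j)\in F_r$, so $(i,k,J_z(j))$ is a leaf. Its slack is zero by~\eqref{eq:leaf}, so $(i,j)$ is reported.
\end{proof}

\subsubsection{Running time analysis}

\begin{lemma}\label{lem:weight}
The forest has weight $H=O(Rn(V_P(B)+n))$.
\end{lemma}
\begin{proof}
Let $N_l$ count the pairs $(k,J)$ in which $J$ is a level-$l$ block containing some $j$ with $(k,j)\in E_r$. Level $l$ has at most $nN_l$ segments. Every counted pair has $\rnd{\osc(B_k,J)}=r_l$, and the blocks on one level are disjoint. Summing~\eqref{eq:charge} over these pairs gives
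$$N_l\min\{r_l,P\}\le2V_P(B).$$
For $l>z$ we have $r_l\ge1$, so $N_l(1+\min\{r_l,P\})\le4V_P(B)$. For the base level, $N_z\le RN_{z+1}\le2RV_P(B)$ if $z<L$, and $N_z\le n$ if $z=L$.
\end{proof}

\begin{lemma}\label{lem:cost}
After $\hO(nm)$ preprocessing time, the forest has cost $T=\hO(P\cdot\MM(m))$.
\end{lemma}
\begin{proof}
We tabulate the maximum and minimum of each row of $B$ and $D$ on each block. From these we compute $E_r$ and $F_r$, and mark the blocks that meet each of their rows. Now (F3) holds, since there are at most $n^2$ candidate roots and each segment has at most $R$ candidate children.

For (F4), fix a level and work in $\mathbb Z[x]/(x^Q-1)$. Put $X_{i,k}=x^{A_{i,k}}$. For each block $J$ on this level, put $Y_{k,J}=x^{\max_JB_k}$ if $J$ meets row $k$ of $E_r$, and $Y_{k,J}=0$ otherwise. Since $Y$ has at most $m$ columns, $XY$ is computed in time $\hO(Q\cdot\MM(m))$. Whenever $J$ meets row $i$ of $F_r$,
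$$x^{-\max_JD_i}\,(XY)_{i,J}=\sum_{k:\ (i,k,J)\text{ is a segment}}x^{s(i,k,J)}.$$
Adding these polynomials gives the counts by residue for this level. On level $z$, their constant terms are the counts by target.
\end{proof}

By Lemma~\ref{lem:forest}, one profile takes time $\hO(P\cdot\MM(m)+nV_P(B)/P)$, using $\MM(m)\ge n^2$. There are $n^{o(1)}$ profiles and $O(\log n)$ tests, which proves Theorem~\ref{thm:row}. The general bound in Theorem~\ref{thm:bv} is the case $m=n$ of this theorem and of Theorem~\ref{thm:col}. For variation $O(n^2)$, take $P=n^{(3-\omega)/2}$.

\begin{proof}[Proof of Corollary~\ref{cor:mst}]
All $\ell_1$ distances between columns can be computed in time $\hO(n^{(3+\omega)/2})$ by a known method~\cite{Mat91,ILLP04}, which we recall. Sort each row and cut it into $g$ consecutive groups of size $O(n/g)$. Pairs in the same group are handled directly, in total time $O(n^3/g)$. The remaining part of the distance between columns $j$ and $j'$ is $Z_{j,j'}+Z_{j',j}$, where
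$$Z_{j,j'}=\sum_{k,u}\mathbf 1[j\text{ is in group $u$ of row }k]\cdot\mathbf 1[j'\text{ is in a group after $u$ in row }k]\cdot(B_{k,j'}-B_{k,j}).$$
This is a difference of two matrix products with inner dimension $ng$, which take time $\hO(gn^\omega)$. Take $g=\lceil n^{(3-\omega)/2}\rceil$.

Now compute a minimum spanning tree and arrange the columns in preorder. By the triangle inequality, the row variation becomes at most twice the length of the tree. Apply Theorem~\ref{thm:bv} and undo the permutation. For rows, do the same, and permute the columns of $A$ along with the rows of $B$.
\end{proof}

\section{Monotone min-plus product with small entries}\label{sec:small}

\subsection{Algorithm}

We prove Theorem~\ref{thm:small} for row-monotone $B$; the column-monotone case is in Appendix~\ref{sec:column}. Put $M=n^\mu$, $P=n^a$ and $C=A\star B$. A \emph{breakpoint in column $j$} is a pair $(k,j)$ with $j<n$ and $B_{k,j}<B_{k,j+1}$. There are at most $nM$ breakpoints, and we list them by column.\\

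\noindent\textbf{Selecting columns.} Select column $1$ and scan the other columns from left to right. Select the current column whenever the columns after the last selected one, up to and including the current one, contain more than $n/P$ breakpoints. Finally select column $n$. The set $S$ of selected columns has size at most $MP+2$. A \emph{gap} consists of the columns strictly between two consecutive elements of $S$. Each gap contains at most $n/P$ breakpoints.\\

\noindent\textbf{Rectangular product.} Compute the columns of $C$ indexed by $S$, by applying Theorem~\ref{thm:row} to $A$ and the selected columns of $B$.\\

\noindent\textbf{Filling the gaps.} Consider each row $i$ and each pair of consecutive selected columns $s<s'$. If $C_{i,s}=C_{i,s'}$, copy this value throughout the gap. Otherwise, for $j=s'-1,\dots,s+1$ in this order, compute
\begin{equation}\label{eq:sweep}
C_{i,j}=\min\Big\{C_{i,j+1},\ \min_{k:\ (k,j)\text{ is a breakpoint}}\{A_{i,k}+B_{k,j}\}\Big\},
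\end{equation}
where an empty minimum is $\infty$.

\subsubsection{Proof of correctness}

Each row of $C$ is a minimum of non-decreasing sequences, so it is non-decreasing. This justifies the copying step, and shows that the right side of~\eqref{eq:sweep} is at least $C_{i,j}$. For the other direction, let $k$ be a witness for $(i,j)$. If $(k,j)$ is a breakpoint, its value appears on the right side. Otherwise
$$C_{i,j+1}\le A_{i,k}+B_{k,j+1}=A_{i,k}+B_{k,j}=C_{i,j}.$$

\subsubsection{Running time analysis}\label{sec:smalltime}

The selected submatrix has $O(n^{\mu+a})$ columns and row variation at most $nM$. So the rectangular product takes time $\hO(Pn^{\omega(\mu+a)}+n^2M/P)$.

Row $i$ of $C$ consists of integers between $\min_kA_{i,k}$ and $\min_kA_{i,k}+M$. Hence~\eqref{eq:sweep} is used in at most $M$ gaps of that row, each with at most $n/P$ breakpoints. Filling all gaps takes time $O(n^2+n^2M/P)$. The total is $\hO(n^{a+\omega(\mu+a)}+n^{2+\mu-a})$.

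For $\mu\le1/3$, take $a=\mu/2$. Then $\mu+a\le1/2$, and by~\eqref{eq:rect} both exponents equal $2+\mu/2$. For $1/3\le\mu\le3/4$, take $a=(1+2\mu)/10$. Then $\mu+a\in[1/2,1]$, and
$$a+\omega(\mu+a)\le a+\frac74+\frac{\mu+a}{2}=\frac{19}{10}+\frac{4\mu}{5}=2+\mu-a.$$
For $0<\mu<3/4$, the resulting exponent is strictly below both $2+\mu$ and $17/8+\mu/2$.

\section{Bounded-variation min-plus convolution}

\subsection{Algorithm}

We prove Theorem~\ref{thm:conv} by solving the tightness test for $D\le A\diamond B$. Set $A_i=B_i=\infty$ for $i\notin[n]$. In this section blocks are not cut off at $n$, so a level-$l$ block has exactly $R^l$ elements.\\

\noindent\textbf{Splitting by profile.} For a level-$l$ block $J$, let $J^*$ be the set of integers at distance less than $R^l$ from $J$. The profile of $j\in[n]$ has $r_l=\rnd{\osc(B,J_l(j)^*)}$ if $J_l(j)^*\subseteq[n]$, and $r_l=\infty$ otherwise. The intervals $J_l(j)^*$ are nested and $J_0(j)^*=\{j\}$, so this is a profile. Also $r_L=\infty$, so its base level satisfies $z<L$. For each profile $r$ that occurs, let $E_r$ be the set of indices with that profile, and let
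$$F_r=\Big\{i\in[n]:A_i\le\min_{J_l(i)}A+r_l\text{ for all }l\Big\}.$$

\noindent\textbf{Defining segments.} For $z\le l\le L$, a level-$l$ segment is a triple $(t,I,J)$, where $I,J$ are level-$l$ blocks, $I$ meets $F_r$, $J$ meets $E_r$, and $t\le2n$ lies in the sumset $I+J$. Its slack is $\min_IA+\min_JB-D_t$, which is finite. Its parent is obtained by replacing $I$ and $J$ by the level-$(l+1)$ blocks containing them. The target of a leaf is $t$.\\

\noindent\textbf{Reporting.} For each profile, run the algorithm of Lemma~\ref{lem:forest} and report the targets it outputs.

\subsubsection{Proof of correctness}

Let $(t,I',J')$ be a leaf below a level-$l$ segment $(t,I,J)$ with $r_l<\infty$. Since $I'$ meets $F_r$, we have $0\le\min_{I'}A-\min_IA\le r_l$. Since $J$ meets $E_r$, we have $0\le\min_{J'}B-\min_JB\le r_l$. This gives (F1).

Suppose a leaf $(t,I,J)$ has slack zero. Choose $i\in I$ minimizing $A_i$. Because $t\in I+J$, the index $t-i$ lies in $J^*$. Since $r_z=0$, this interval lies in $[n]$ and $B$ is constant on it. Therefore $A_i+B_{t-i}=D_t$, and $t$ is correctly reported.

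Conversely, suppose $A_i+B_j=D_t$ with $i+j=t$, and let $r$ be the profile of $j$. Take any $l$ with $r_l<\infty$ and any $i'\in J_l(i)\cap[n]$. Then $t-i'\in J_l(j)^*\subseteq[n]$, so the promise gives
$$A_{i'}\ge D_t-B_{t-i'}\ge D_t-B_j-r_l=A_i-r_l.$$
Hence $i\in F_r$, and $(t,J_z(i),J_z(j))$ is a leaf. As $r_z=0$, its slack is $A_i+B_j-D_t=0$, so $t$ is reported.

\subsubsection{Running time analysis}

Let $N_l$ be the number of level-$l$ blocks meeting $E_r$. At most three of them have $J^*\not\subseteq[n]$, and each integer lies in at most three intervals $J^*$ of one level. By~\eqref{eq:charge},
$$N_l\min\{r_l,P\}\le6V_P(B)+3P.$$
Also $N_z\le RN_{z+1}$. For fixed $t$ and $J$, the interval $t-J$ meets at most two blocks $I$, so level $l$ has at most $4nN_l$ segments. As in Lemma~\ref{lem:weight}, the weight is $O(Rn(V_P(B)+P))$.

There are fewer than $2n$ roots, and a segment has at most $R^2$ candidate children. So (F3) holds after $\hO(n)$ preprocessing. For (F4), number the level-$l$ blocks $I_0,I_1,\dots$ from the left. Multiply
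$$\sum_{u:\ I_u\cap F_r\ne\emptyset}x^{\min_{I_u}A}\,y^u
\qquad\text{and}\qquad
\sum_{v:\ I_v\cap E_r\ne\emptyset}x^{\min_{I_v}B}\,y^v$$
modulo $x^Q-1$, in time $\tilde O(nQ)$. The condition $t\in I_u+I_v$ says that $wR^l+2\le t\le(w+2)R^l$ for $w=u+v$. For each $t$, at most two values of $w$ qualify. Adding the coefficients of these $y^w$ and multiplying by $x^{-D_t}$ gives the sum of $x^{s(\sigma)}$ over the level-$l$ segments with first coordinate $t$. This yields all the counts in (F4), so the cost is $\hO(nP)$.

Over all profiles and tests, the time is $\hO(nP+nV_P(B)/P)$. Take $P=\max\{1,\sqrt{V(B)}\}$. If this exceeds $n$, use the naive $O(n^2)$ algorithm instead. Theorem~\ref{thm:conv} follows.

\appendix
\section{When the structure is in the columns of $B$}\label{sec:column}

\subsection{Bounded column variation}

\begin{theorem}\label{thm:col}
Let $A$ be $n\times m$ and let $B$ be $m\times n$, with $m\le n$. For any $1\le P\le n$, the product $A\star B$ can be computed deterministically in time $\hO(P\cdot\MM(m)+nV_P(B^T)/P)$.
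\end{theorem}

\begin{proof}
We solve the tightness test, now discarding entries of $A$ instead of entries of $D$. Write $B^j$ for column $j$ of $B$. The profile of $(k,j)$ has $r_l=\rnd{\osc(B^j,J_l(k))}$. For each profile $r$ that occurs, with base level $z$, let $E_r$ be the set of positions with this profile, and let
$$F_r=\Big\{(i,k):A_{i,k}\le\min_{J_l(k)}A_i+r_l\text{ for all }l\Big\}.$$
For $z\le l\le L$, a level-$l$ segment is a triple $(i,j,K)$, where $K$ is a level-$l$ block containing some $k$ with $(k,j)\in E_r$ and some $k'$ with $(i,k')\in F_r$. Its slack is $\min_KA_i+\min_KB^j-D_{i,j}$. Parents are obtained by enlarging $K$ by one level, and the target of a leaf is $(i,j)$. We report all targets output by the algorithm of Lemma~\ref{lem:forest}.

\smallskip\noindent\emph{Correctness.} Pass from a level-$l$ segment to a leaf below it. The minimum of $A_i$ rises by at most $r_l$, since the leaf block meets row $i$ of $F_r$. The minimum of $B^j$ rises by at most $r_l$, since $\osc(B^j,K)\le r_l$. This gives (F1).

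On a leaf block $K$, the column $B^j$ is constant. So if the leaf has slack zero, any $k\in K$ minimizing $A_{i,k}$ satisfies $A_{i,k}+B_{k,j}=D_{i,j}$. Conversely, suppose this equality holds for some $k$, and let $r$ be the profile of $(k,j)$. For all $l$ and all $k'\in J_l(k)$,
$$A_{i,k'}\ge D_{i,j}-B_{k',j}\ge D_{i,j}-B_{k,j}-r_l=A_{i,k}-r_l.$$
Hence $(i,k)\in F_r$, and $(i,j,J_z(k))$ is a leaf. Its slack is zero because $r_z=0$.

\smallskip\noindent\emph{Running time.} The count in Lemma~\ref{lem:weight}, applied to $B^T$, gives weight $O(Rn(V_P(B^T)+n))$. Property (F3) holds as in Lemma~\ref{lem:cost}. For (F4), fix a level. Put $X_{i,K}=x^{\min_KA_i}$ if $K$ meets row $i$ of $F_r$, and $Y_{K,j}=x^{\min_KB^j}$ if $K$ meets column $j$ of $E_r$. All other entries are zero. In $\mathbb Z[x]/(x^Q-1)$, the polynomial $x^{-D_{i,j}}(XY)_{i,j}$ is the sum of $x^{s(\sigma)}$ over the segments $(i,j,K)$ on this level. So the cost is $\hO(P\cdot\MM(m))$, and Lemmas~\ref{lem:scale} and~\ref{lem:forest} finish the proof.
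\end{proof}

\subsection{Column-monotone matrices with small entries}

We complete the proof of Theorem~\ref{thm:small}, again with $M=n^\mu$, $P=n^a$ and $C=A\star B$. A breakpoint in row $k$ is now a pair $(k,j)$ with $k<n$ and $B_{k,j}<B_{k+1,j}$. As in Section~\ref{sec:small}, select a set $S$ of at most $MP+2$ rows, including rows $1$ and $n$, so that each gap contains at most $n/P$ breakpoints.

Call $k$ a \emph{record} of row $i$ of $A$ if $A_{i,k}<A_{i,k'}$ for all $k'<k$, and $A_{i,k}\le\min_{k'}A_{i,k'}+M$. Records have distinct values, so each row has at most $M+1$ of them.\\

\noindent\textbf{Algorithm.} For $s\in S$, put $A'_{i,s}=\min_{k\le s}A_{i,k}$. Use Theorem~\ref{thm:col} to compute
$$C'_{i,j}=\min_{s\in S}\{A'_{i,s}+B_{s,j}\}.$$
Then take each row $i$, each of its records $k\notin S$, and each breakpoint $(k',j)$ in the gap containing $k$. Replace $C'_{i,j}$ by $\min\{C'_{i,j},A_{i,k}+B_{k,j}\}$. Output $C'$.\\

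\noindent\textbf{Proof of correctness.} If $k\le s$ attains $A'_{i,s}$, then $A'_{i,s}+B_{s,j}\ge A_{i,k}+B_{k,j}$. So $C'\ge C$ throughout.

Let $k$ be the smallest witness for $(i,j)$. An earlier index with no larger $A$-value would also be a witness. If $A_{i,k}$ exceeded the row minimum by more than $M$, the index of that minimum would be strictly better. Hence $k$ is a record.

If $k\in S$, then $C'_{i,j}\le A'_{i,k}+B_{k,j}\le C_{i,j}$. Otherwise, let $s'$ be the next selected row after $k$. If column $j$ has a breakpoint in the gap containing $k$, the algorithm tries $A_{i,k}+B_{k,j}$ explicitly. If it has none, then $B_{s',j}=B_{k,j}$, and so $C'_{i,j}\le A'_{i,s'}+B_{s',j}\le C_{i,j}$.\\

\noindent\textbf{Running time analysis.} The selected rows have column variation at most $nM$, so their product with $A'$ takes time $\hO(Pn^{\omega(\mu+a)}+n^2M/P)$. The other steps take time $O(n^2+n(M+1)\cdot n/P)$. This is the bound of Section~\ref{sec:smalltime}, and the same choices of $a$ apply.

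\end{document}
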